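\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,mathtools,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mn}{\mathsf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
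\newcommand{\Ru}{\mathcal{R}^{\mathrm{univ}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ur}{ur}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{letthm}{Theorem}
\renewcommand{\theletthm}{\Alph{letthm}}
\numberwithin{equation}{section}

\begin{document}

\title[Rankin--Selberg $L$-functions over totally real fields]{Primitive $p$-adic Rankin--Selberg $L$-functions in universal deformation families of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any totally real field $F$, we construct a $p$-adic Rankin--Selberg $L$-function for the product of a nearly ordinary family of Hilbert modular forms and a universal deformation family. No condition at $p$ is imposed on the second family, and $p$ may ramify in $F$. The function has at least $3[F:\QQ]+1$ essential variables. It interpolates critical values with the correct local factors at all bad primes, its denominators are bounded by the congruence ideal of the first family, and it satisfies a functional equation whose constant is a unit. This extends and sharpens a theorem of Hao and Loeffler for $F=\QQ$.
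\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $F$ be a totally real field of degree $d$, and let $f$ and $g$ be Hilbert eigenforms over $F$, the weight of $f$ exceeding that of $g$ at each infinite place. Shimura \cite{Shi78} showed that the critical values of their completed Rankin--Selberg $L$-function are algebraic multiples of the Petersson norm of $f$. For $f$ ordinary at $p$ these numbers were interpolated by Panchishkin \cite{Pan88}. Hida \cite{Hid91}, extending his work over $\QQ$ \cite{Hid88}, then let both forms move in nearly ordinary families. His function has $2d+1+\delta$ essential variables, where $\delta$ is the Leopoldt defect, and it is in general imprimitive at the bad primes. For two Hida families over $\QQ$, a primitive version is due to Chen and Hsieh \cite{CH20}.

Loeffler \cite{Loe23} observed that only the first family needs to be ordinary, so that the second should be allowed to range over a whole Galois deformation space. Hao and Loeffler \cite{HL24} proved this for $F=\QQ$, $p$ odd and any tame level, under a Taylor--Wiles hypothesis and a genericity condition at $p$ on both residual representations. Their function interpolates $L$-values from which the bad Euler factors have been deleted, and its functional equation involves the meromorphic $\gamma$-factors of Helm and Moss \cite{HM15}. They suggest that their results should extend to Hilbert modular forms. We know of no earlier result of this kind for any $F\neq\QQ$.

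Our first aim is to prove such an extension for every $F$ and every $p$, in a stronger form. The $p$-adic $L$-function of Theorem A is primitive, and it is integral up to the congruence ideal of the ordinary family. It exists over every local factor of the big Hecke algebra, with no hypothesis on either residual representation. Under the Taylor--Wiles hypothesis this Hecke algebra is the full universal deformation ring, whatever the residual representation looks like at $p$. Our second aim is a functional equation in terms of $\varepsilon$-factors, which is Theorem B.

\subsection{Outline of the construction}

Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\QQ_p$. We use the language of \emph{Hilbert representations}: cuspidal automorphic representations of $\GL_2$ over $F$ generated by holomorphic forms. Each has a \emph{type} $(k,w)$, recording its weight $k=(k_\tau)$ and its central character $t\mapsto t^w$ at the infinite places $\tau$. Precise conventions are in \S\ref{sec:notation}.

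A \emph{family} is a complete semilocal $\cO$-algebra $\JJ$ with a two-dimensional pseudo-representation of $G_F$, in which classical points are dense (Definition \ref{def:family}). The main examples are big Hecke algebras and universal deformation rings $\Ru$ (Theorem \ref{thm:density}). We fix a family $\JJ$, with normalisation $\widetilde\JJ$, and a primitive Hida family $\II$, with congruence ideal $\fc\subset\II$. The ideal $\fc$ vanishes at no arithmetic point. Let $S$ be a finite set of primes not above $p$, containing those that divide the two tame levels.

Let $\pi$ be an arithmetic point of $\II$, of type $(k,w)$, and $\sigma$ a classical point of $\JJ$, of type $(l,w')$. Put
\begin{equation}\label{eq:ab}
 j=w'-w,\qquad a_\tau=\tfrac12(k_\tau-l_\tau+j)-1,\qquad b_\tau=\tfrac12(k_\tau-l_\tau-j).
\end{equation}
We call $(\pi,\sigma)$ \emph{critical} if $a_\tau,b_\tau\geq0$ for all $\tau$. Equivalently, $k_\tau>l_\tau$ for all $\tau$ and $s=0$ is a critical point of
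\[
 \Lambda(s,\pi^\vee\times\sigma)=L(s,\pi^\vee\times\sigma)\prod_\tau\Gamma_{\mathbb C}(s+a_\tau+1)\Gamma_{\mathbb C}(s+a_\tau+l_\tau),\qquad \Gamma_{\mathbb C}(s)=(2\bpi)^{-s}\Gamma(s).
\]
Here $L(s,\pi^\vee\times\sigma)$ is the product of the local factors of \cite{Jac72} over all finite places. The function $\Lambda$ is entire, since $k\ne l$. We write $\Lambda^S$ when the factors in $S$ are omitted.

We call $\sigma$ \emph{compatible} if it satisfies local--global compatibility away from $p$. This is known for every $\sigma$, except possibly when its weight is non-parallel with some $l_\tau=1$ and it is special at some prime.

\begin{letthm}[Theorems \ref{thm:depleted} and \ref{thm:primitive}]
There is a unique $\cL\in\Frac(\II)\otimes_\II(\II\hot\widetilde\JJ)$ such that $\fc\cL\subset\II\hot\widetilde\JJ$ and
\begin{equation}\label{eq:main}
 \cL(\pi,\sigma)=i^{dj}\prod_\tau 2^{1-k_\tau}\prod_{v\mid p}\frac{\cE_v(0,\pi,\sigma)}{\cE_v^{\mathrm{ad}}(\pi)}\cdot\frac{\Lambda(0,\pi^\vee\times\sigma)}{\langle\pi,\pi\rangle}
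\end{equation}
at every critical point $(\pi,\sigma)$ with $\sigma$ compatible. In this formula:
\begin{itemize}
\item $\langle\pi,\pi\rangle$ is the Petersson norm \eqref{eq:petersson} of the normalised newform in $\pi$;
\item for $v\mid p$, we have $\pi_v\subset\operatorname{Ind}(\mu_v,\nu_v)$ with $\mu_v$ the ordinary character (\S\ref{sec:hida}), and
\[
 \cE_v(s,\pi,\sigma)=\frac{1}{\gamma(s,\sigma_v\otimes\nu_v^{-1},\overline\psi_v)\,L(s,\pi_v^\vee\times\sigma_v)};
\]
\item if $W_v^\circ$ is the normalised newvector of $\pi_v$ and $B_v=\sum_{r\geq0}|W_v^\circ(\ma(\varpi_v^r))|^2q_v^{rw}$, then
\[
 \cE_v^{\mathrm{ad}}(\pi)=\frac{q_v+1}{q_v-1}\cdot\frac{\gamma(0,\nu_v\mu_v^{-1},\psi_v)}{N\fd_v\cdot B_v}.
\]
\end{itemize}
If $\Lambda$ is replaced by $\Lambda^S$, the same statement holds over $\II\hot\JJ$ itself, and at all critical points.
\end{letthm}

For $F=\QQ$, take $\pi$ attached to $f$ with $w=-k$, and $\sigma$ attached to $\theta^t(g)$ with $w'=-l-2t$. The critical range is then $0\leq t\leq k-l-1$, and $L(0,\pi^\vee\times\sigma)=L(f^*,g,k-1-t)$. If $f$ has level prime to $p$, then $\cE_p^{\mathrm{ad}}=(1-\beta/\alpha)(1-\beta/p\alpha)$, where $\alpha$ and $\beta$ are the unit and non-unit roots of its Hecke polynomial. So the last sentence of Theorem A gives, up to normalisation, the function $\cL'$ of \cite{HL24}. Applied to the dual families, it gives their $\cL$.

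The ring $\II$ has relative dimension $d+1+\delta$ over $\cO$, and each component of $\Ru$ has relative dimension at least $2d+1+\delta$. Twisting $\pi$ and $\sigma$ simultaneously accounts for $1+\delta$ dimensions. This leaves at least $3d+1+\delta$ essential variables, which is $d$ more than in \cite{Hid91}.

The depleted function is built on the pattern of \cite{Hid91,Loe23,HL24}, from the ordinary projection of the product of a universal eigenform and an Eisenstein series. As in \cite{CH20}, we compute its values by local zeta integrals. To restore the missing Euler factors we add a redundant cyclotomic variable and perform a Weierstrass division. The remainder can be tested at one classical pair at a time, and there it vanishes because each local $L$-factor is a finite sum of zeta integrals. In this way we never need to interpolate test vectors at the bad primes.

\subsubsection*{Compatibility with conjectures}

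The representation $\sigma_v\otimes\nu_v^{-1}$ corresponds to the Panchishkin subrepresentation of $\rho_\pi^\vee\otimes\rho_\sigma$ at $v$. Hence $\cE_v$ is the factor predicted by Coates and Perrin-Riou \cite{CPR89}, also when $\sigma_v$ is supercuspidal. Theorem A thus proves the analogue over $F$ of \cite[Conjecture 2.8]{Loe23} for half-ordinary Rankin--Selberg products.

When $F$ has several primes above $p$ there are further Panchishkin families, in which $\pi$ is ordinary and dominant at some of these primes and $\sigma$ at the others. The Rankin--Selberg integral then lives in higher coherent cohomology. We do not prove anything in that mixed case.

\subsubsection*{Functional equation}

Let $\cL^*$ be the function given by Theorem A for the dual families, whose points are the pairs $(\pi^\vee,\sigma^\vee\otimes|\det|)$. It interpolates the values $\Lambda(1,\pi\times\sigma^\vee)$.

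\begin{letthm}[Theorem \ref{thm:fe}]
There is a unit $\boldsymbol\varepsilon\in(\II\hot\widetilde\JJ)^\times$ whose value at each $(\pi,\sigma)$, with $\sigma$ compatible, is
\[ \prod_{v\nmid p\infty}\omega_{\sigma,v}(-1)\,\varepsilon(0,\pi_v^\vee\times\sigma_v,\psi_v), \]
and we have $\cL=(-1)^d\,\boldsymbol\varepsilon\,\cL^*$.
\end{letthm}

As explained in \cite{HL24}, $L$- and $\varepsilon$-factors need not interpolate on the deformation space itself, because special and principal series components can cross. The normalisation separates these components. On each of them we use a rigidity argument of the kind found in \cite{FO12,Sah17}.

\subsection{Notations and conventions}\label{sec:notation}

Let $\fo$, $\fd$, $\Ad$ and $\Sigma$ be the ring of integers, different, ad\`eles and set of real embeddings of $F$. For a finite place $v$, let $\varpi_v$ be a uniformiser, $q_v$ the order of the residue field and $\Frob_v$ a geometric Frobenius, corresponding to $\varpi_v$ under class field theory. Put $\fo_p=\fo\otimes\ZZ_p$. We fix an isomorphism $\mathbb C\cong\Qb$. For $n\in\ZZ^\Sigma$ and an id\`ele $y$, the monomials $y_\infty^n$ and $y_p^n$ then make sense. We put $|n|=\sum n_\tau$, identify integers with constant vectors, and write $\bpi=3.14\ldots$.

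Let $\psi$ be the character of $\Ad/F$ with $\psi_\tau(x)=e^{2\bpi ix}$. Additive measures are self-dual. Multiplicative measures give $\fo_v^\times$ volume $1$, and equal $dt/|t|$ at real places. In $G=\GL_2$ put
\[
 \ma(y)=\begin{psmallmatrix}y&0\\0&1\end{psmallmatrix},\quad
 \mn(x)=\begin{psmallmatrix}1&x\\0&1\end{psmallmatrix},\quad
 \bar\mn(x)=\begin{psmallmatrix}1&0\\x&1\end{psmallmatrix},\quad
 J=\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix},\quad
 K_v=\begin{psmallmatrix}\fo_v&\fd_v^{-1}\\ \fd_v&\fo_v\end{psmallmatrix}^{\times},\quad K_\tau=\mathrm{SO}(2).
\]
In $K=\prod_{v\nmid\infty}K_v$, let $K_0(\fm)$ be the subgroup with lower left entry in $\fd\fm$. Let $K_1(\fm)\subset K_0(\fm)$ be the subgroup with lower right entry $1$ modulo $\fm$. When we speak of tame levels we ignore the components above $p$. On $\mathrm{PGL}_2(F_v)$ we use the measure $|y|^{-1}dx\,d^\times y\,d\kappa$ in the coordinates $\mn(x)\ma(y)\kappa$, where $K_v$ has mass $1$.

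A \emph{type} is a pair $(k,w)\in\ZZ_{\geq1}^\Sigma\times\ZZ$ with $k_\tau\equiv w\bmod 2$, and we put $n=(k+w)/2$. It is \emph{regular} if all $k_\tau\geq2$. A Hilbert representation of type $(k,w)$ is a cuspidal automorphic representation $\pi$ of $G(\Ad)$ such that each $\pi_\tau$ is the discrete series, or limit of discrete series, of lowest weight $k_\tau$ and central character $t^w$. We write $\omega_\pi$ for its central character. A local Whittaker function $W$ is determined by its \emph{Kirillov function} $W(\ma(y))$. For the holomorphic vector at $\tau$ we always take $y^{n_\tau}e^{-2\bpi y}\one_{y>0}$. Newvectors are normalised by $W^\circ_v(1)=1$. If $\varphi_\pi$ is the resulting newform and $\fn_\pi$ is the prime-to-$p$ conductor, we put
\begin{equation}\label{eq:petersson}
 \langle\pi,\pi\rangle=[K:K_0(\fn_\pi)]\int_{\mathrm{PGL}_2(F)\backslash\mathrm{PGL}_2(\Ad)}|\varphi_\pi(h)|^2|\det h|^{-w}\,dh.
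\end{equation}

Let $r(\pi_v)$ be the Weil--Deligne representation of $\pi_v\otimes|\det|^{1/2}$. The local factors of $\pi_v^\vee\times\sigma_v$ are those of $r(\pi_v)^\vee\otimes r(\sigma_v)$. There is an irreducible $\rho_\pi:G_F\to\GL_2(\Qb)$ whose Weil--Deligne representation at each $v\nmid p$ has the same semisimplification as $r(\pi_v)$. We say $\pi$ is \emph{compatible} if the monodromy operators also agree. This holds if $\pi$ is regular, or of parallel weight one, or special at no $v\nmid p$. See \cite{Car86,Tay89,Jar97} and the introduction of \cite{New15}.

Let $\fn_1$ and $\fn_2$ be the tame levels of our two families, and put $\fn=\fn_1\fn_2\prod_{v\in S}\mathfrak p_v^2$. For $v\nmid p$, fix a finite set $\mathcal R_v$ of irreducible finite-image representations of the Weil group at $v$, containing an unramified twist of each irreducible representation of dimension at most $2$ and conductor dividing $\fn$. For $v\notin S$ take $\mathcal R_v=\{1\}$. We assume that all members of the $\mathcal R_v$ are defined over $L=\Frac\cO$, and that $L$ contains the fields $\tau(F)$, the numbers $N\fd_v^{1/2}$, the values of $\psi_v$ on $(\fd\fn)_v^{-1}$, and the constants $\varepsilon(0,r^\vee\otimes r',\psi_v)$ for $r,r'\in\mathcal R_v$. These conditions depend only on $F$ and $\fn$. Completed tensor products are over $\cO$.

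\section{Deformation rings and Hecke algebras}

\subsection{Families}

In this section $A$, $B$ and $\JJ$ denote finite products of complete Noetherian local $\cO$-algebras with finite residue fields. A \emph{point} of $A$ is a continuous $\cO$-algebra map $A\to\Qb$. A set $\mathcal X$ of points is \emph{dense} if $A\to\prod_{\mathcal X}\Qb$ is injective. This forces $A$ to be reduced and $\cO$-flat, and we then view elements of $A$ as functions on $\mathcal X$.

\begin{defi}\label{def:family}
Let $\JJ$ carry a continuous two-dimensional pseudo-representation of $G_F$, and fix an ideal $\fn_2$ prime to $p$. A point of $\JJ$ is \emph{classical} if its pseudo-representation is that of $\rho_\sigma$, for a Hilbert representation $\sigma$ of prime-to-$p$ conductor dividing $\fn_2$. We call $\JJ$ a \emph{family of tame level $\fn_2$} if the classical points of regular type are dense.
\end{defi}

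We often denote a classical point by its representation $\sigma$. The set of regular classical points is stable under $\operatorname{Gal}(\Qb/L)$. The normalisation of a family is a finite product of normal domains, each of which is again a family.

\begin{lemma}\label{lem:points}
Let $\mathcal X$ be a dense set of points of $A$.
\begin{enumerate}[(i)]
\item A function on $\mathcal X$ which is a pointwise limit of elements of $A$ belongs to $A$.
\item Suppose given, for each $z\in\mathcal X$, a dense Galois-stable set $\mathcal Y_z$ of points of $B$. Then the pairs $(z',z)$ with $z'\in\mathcal Y_z$ are dense in $B\hot A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $A$ is compact. For (ii), note that $B$ is a product of copies of $\cO$ as a topological module. So a non-zero element of $B\hot A$ has non-zero image $\sum\beta_i\otimes e_i$ in $B\otimes z(A)$ for some $z$, where $(e_i)$ is an $\cO$-basis of $z(A)$. If $\sum z'(\beta_i)e_i=0$ for all $z'\in\mathcal Y_z$, then Galois stability gives the same relation with $(e_i)$ replaced by any of its conjugates. Hence all $z'(\beta_i)$ vanish, a contradiction.
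\end{proof}

Let $\overline\rho:G_F\to\GL_2(\mathbb F)$ be semisimple, where $\mathbb F$ is the residue field of $\cO$, and unramified outside $S'=S\cup\{v\mid p\}$. Consider the image of its universal pseudo-deformation ring in the product of $\Qb$ over all regular $\sigma$ of tame level $\fn_2$ lifting $\overline\rho$. This is the local factor at $\overline\rho$ of the big Hecke algebra. It is a family by construction, for any $p$ and any $\overline\rho$.

\begin{thm}\label{thm:density}
Suppose that $p>2$, that $\overline\rho$ is modular, and that its restriction to $G_{F(\zeta_p)}$ is absolutely irreducible. If $p=5$ and the projective image of $\overline\rho$ is $\mathrm{PGL}_2(\mathbb F_5)$, suppose that $[F(\zeta_5):F]=4$. Then the ring $\Ru$ of all deformations of $\overline\rho$ unramified outside $S'$ is a family, of a tame level supported on $S$. In other words, it equals the big Hecke algebra.
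\end{thm}

The lower bound $2d+1+\delta$ for the relative dimension of the components of $\Ru$ is the usual one from the global Euler characteristic formula.

Density theorems of this kind go back to B\"ockle \cite{Boe01} over $\QQ$, and to Chenevier \cite{Che11} and Allen \cite{All19} for $p$ split in $F$; see \cite{HMS22} for unitary groups. We prove the version above in \S\ref{sec:density}, by patching and the $q$-expansion principle. We claim no priority for that strategy. In particular, Thorne \cite{Tho26} has recently used multiplicity one for $q$-expansions of Hilbert modular forms in work on the Fontaine--Mazur conjecture, and Bao \cite{Bao26} has patched the coherent cohomology of modular curves. Theorem \ref{thm:density} is needed only to apply Theorems A and B with $\JJ=\Ru$.

\subsection{Local factors at the bad primes}

Let $\ur(u)$ be the unramified character sending $\Frob_v$ to $u$. Let $\mathrm{Sp}$ be the Weil--Deligne representation $1\oplus|\cdot|$ with non-zero monodromy.

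\begin{lemma}\label{lem:rigid}
Let $\JJ$ be a family of tame level dividing $\fn$ which is a normal domain, and let $v\nmid p$. There exist a finite Galois extension of $\Frac\JJ$, units $u_i$ in the integral closure $\JJ'$ of $\JJ$ in it, and representations $r_i\in\mathcal R_v\cup(\mathcal R_v\otimes\mathrm{Sp})$, such that
\[ r(\sigma_v)\cong\bigoplus_i r_i\otimes\ur(u_i(z)) \]
for every point $z$ of $\JJ'$ above a compatible classical point $\sigma$.
\end{lemma}

\begin{proof}
Let $\mathbf t:G_F\to\JJ$ be the trace. Since conductors are bounded, there is an open subgroup $I'$ of inertia, normal in the Weil group, which acts unipotently in every $\rho_\sigma$. By density, $\mathbf t(\gamma\gamma')=\mathbf t(\gamma')$ for $\gamma\in I'$ and $\gamma'$ in the Weil group. Hence the semisimple representation $r$ of the Weil group over $\overline{\Frac\JJ}$ with trace $\mathbf t$ is trivial on $I'$. It is therefore a sum $\bigoplus r_i\otimes\ur(u_i)$ with each $r_i$ irreducible of finite image. Each $u_i$ is a root of unity times an eigenvalue of a Frobenius lift, so it is a unit in a suitable $\JJ'$. Specialising at one classical point bounds the conductors of the $r_i$, so we may take them in $\mathcal R_v$. Comparing traces now proves the lemma up to monodromy.

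Suppose $r=\chi\oplus\chi|\cdot|$ for some character $\chi$. Then every $\sigma_v$, being generic, is special, and we are done.

Otherwise $r$ specialises to this shape only on a proper closed subset. At the classical points outside that subset the monodromy of $\rho_\sigma$ is zero, so $\rho_\sigma(I')=1$. By density, $\mathbf t(\gamma\gamma')=\mathbf t(\gamma')$ for all $\gamma\in I'$ and all $\gamma'\in G_F$. Since each $\rho_\sigma$ is irreducible, $\rho_\sigma(I')=1$ at every classical point. If $\sigma$ is compatible, $r(\sigma_v)$ therefore has zero monodromy.
\end{proof}

\begin{prop}\label{prop:local}
Let $\JJ_1,\JJ_2$ be as in Lemma \ref{lem:rigid}, put $A=\JJ_1\hot\JJ_2$, and let $v\nmid p$. There are $P_v\in1+XA[X]$ and $\varepsilon_v\in A^\times$ such that, for all pairs $(\pi,\sigma)$ of compatible classical points,
\[
 P_v(\pi,\sigma;q_v^{-s})=L(s,\pi_v^\vee\times\sigma_v)^{-1},\qquad \varepsilon_v(\pi,\sigma)=\varepsilon(0,\pi_v^\vee\times\sigma_v,\psi_v).
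\]
Likewise, the Euler polynomials of the $r(\pi_v^\vee)$ are interpolated by an element of $\JJ_1[X]$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rigid}, $r(\pi_v)^\vee\otimes r(\sigma_v)$ is a sum of specialisations of terms $r\otimes\ur(u)$, with $r$ constant and $u$ a unit of $\JJ_1'\hot\JJ_2'$. Twisting by $\ur(u)$ replaces $X$ by $uX$ in the Euler polynomial, and multiplies the $\varepsilon$-factor by a fixed power of $u$. The Euler polynomial of $r$ lies in $\cO[X]$. Its $\varepsilon$-factor lies in $\cO^\times$: by Brauer induction it is a product of powers of Gauss sums, roots of unity and powers of $q_v^{1/2}$.

This gives $P_v$ and $\varepsilon_v$ over $\JJ'_1\hot\JJ'_2$. Their values depend only on $(\pi,\sigma)$, so by Lemma \ref{lem:points}(ii) they are fixed by both Galois groups. As each factor is a product of copies of $\cO$, the ring of invariants is $A$. The last assertion is proved in the same way.
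\end{proof}

\section{The \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function}

\subsection{$q$-expansions}

A \emph{nearly holomorphic cusp form} of type $(k,w)$ is a finite sum of vectors of $\mathrm{SO}(2)^\Sigma$-weight $k$ in Hilbert representations of types $(k-2r,w)$, with $r\in\ZZ_{\geq0}^\Sigma$. Its \emph{holomorphic part} $\Hol\varphi$ is the contribution of $r=0$. For $y_\infty\gg0$ we have
\begin{equation}\label{eq:qexp}
 \varphi(\mn(x)\ma(y))=y_\infty^n\,y_p^{-n}\sum_{\xi\gg0}\bigl(\ba(\xi y_f,\varphi)+\cdots\bigr)e^{-2\bpi\tr(\xi y_\infty)}\psi(\xi x),
\end{equation}
where the dots stand for polynomials in the $y_\tau^{-1}$ of bounded degree and without constant term. This defines Hida's $p$-adic Fourier coefficients $\ba(y,\varphi)$, for $y\in\Ad_f^\times$ \cite{Hid91}.

If $\varphi$ is holomorphic with finite Whittaker function $W_f$, then $\ba(y,\varphi)=y_p^nW_f(\ma(y))$. These coefficients determine $\varphi$, by strong approximation. They lie in a finitely generated $\cO$-submodule of $\Qb$, since classical $q$-expansions have bounded denominators. For nearly holomorphic $\varphi$ we have $\ba(y,\varphi)=\sum_ry_p^r\,\ba(y,\varphi_r)$, with $\varphi_r$ holomorphic of type $(k-2r,w)$ and $\varphi_0=\Hol\varphi$.

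From now on, forms to which we apply Hecke operators are assumed to be fixed by $\mn(\fd^{-1}\fo_p)$. Their coefficients vanish unless $y_p\in\fo_p$. For $u\in\fo_p\cap F_p^\times$ there is an operator $T(u)$ on holomorphic forms with $\ba(y,T(u)\varphi)=\ba(uy,\varphi)$ for $y_p\in\fo_p$. Let $\mathbf p$ be the id\`ele equal to $p$ above $p$ and to $1$ elsewhere. Then $T(\mathbf p)$ is locally finite with bounded powers, so the projector $e=\lim T(\mathbf p)^{M!}$ exists. The terms with $r\ne0$ tend to zero with $y_p$, so
\begin{equation}\label{eq:e}
 \ba(y,e\Hol\varphi)=\lim_{M\to\infty}\ba(\mathbf p^{M!}y,\varphi)\qquad(y_p\in\fo_p).
\end{equation}

Let $\mathcal X$ be a dense set of points of $A$. A collection $(\varphi_z)_{z\in\mathcal X}$ of holomorphic cusp forms is \emph{$A$-adic} if $z\mapsto\ba(y,\varphi_z)$ belongs to $A$ for every $y$. Let $\Tr$ be the trace from tame level $K_0(\fn)\cap K_1(\fn_1)$ to tame level $K_1(\fn_1)$.

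\begin{lemma}\label{lem:trace}
The operator $\Tr$ preserves $A$-adic collections.
\end{lemma}

\begin{proof}
Every finite id\`ele has the form $\xi y$ with $\xi\gg0$ and $y_p\in\fo_p^\times$. Fix such a $y$. If $\varphi$ has level $K'$, then $\varphi_y=\sum_\xi\ba(\xi y,\varphi)q^\xi$ is a classical Hilbert modular form for $\SL_2(F)\cap\ma(y)K'\ma(y)^{-1}$. By strong approximation, $(\Tr\varphi)_y$ is the classical trace of $\varphi_y$.

Let $V$ be the $\cO$-module of Katz $p$-adic modular forms, that is, of functions on the Igusa tower, for this polarisation module and the tame level $K_0(\fn)\cap K_1(\fn_1)$. By \cite[\S\S1.9--1.10]{Kat78} and \cite[\S5]{DR80}, the $q$-expansion identifies $V$ with a saturated submodule of $\prod_\xi\cO q^\xi$. Moreover $V\otimes\Qb$ contains the classical forms of this tame level, of all weights and all levels $\Gamma_1(p^r)$. Lowering the tame level is a finite \'etale map of moduli stacks. So each coefficient of the trace is an $\cO$-linear functional $V\to\cO$.

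Finitely many of the $(\varphi_z)_y$ lie in $V_0\otimes\Qb$ for some saturated $V_0\subset V$ of finite rank. On $V_0$, our functional is a finite $\cO$-linear combination of $q$-expansion coefficients. Hence $z\mapsto\ba(\xi y,\Tr\varphi_z)$ agrees with an element of $A$ on each finite subset of $\mathcal X$, and Lemma \ref{lem:points}(i) applies.
\end{proof}

\subsection{The Hida family}\label{sec:hida}

A regular $\pi$ of type $(k,w)$ is \emph{nearly ordinary} if for each $v\mid p$ there is a smooth character $\alpha_v$ of $F_v^\times$ such that $\alpha_v\one_{\fo_v}$ is a Kirillov function of $\pi_v$, and
\[ \hat\alpha(u)=u^n\prod_{v\mid p}\alpha_v(u_v) \]
is a $p$-adic unit for all $u\in F_p^\times$. Put $\mu_v=\alpha_v|\cdot|^{-1/2}$ and $\nu_v=\omega_{\pi,v}\mu_v^{-1}$. Then $\pi_v$ embeds in the normalised induction of $(\mu_v,\nu_v)$.

The number $\nu_v\mu_v^{-1}(\varpi_v)$ has the same valuation as $\varpi_v^{k-1}$, which is positive. This has two consequences. First, $\nu_v\mu_v^{-1}\notin\{1,|\cdot|\}$, so $\cE_v^{\mathrm{ad}}(\pi)$ is finite and non-zero. Second, the other possible exponent of the Jacquet module has positive slope, so the image of $e$ on the component of $\pi$ at $p$ is the line spanned by $\bigotimes\alpha_v\one_{\fo_v}$. Let $f_\pi\in\pi$ be the holomorphic form with this vector at $p$ and newvectors elsewhere. It has $\ba(1,f_\pi)=1$.

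Note also that $\nu_v^{-1}$ is a subrepresentation of the Langlands parameter of $\pi_v^\vee$. So $L(s,\sigma_v\otimes\nu_v^{-1})/L(s,\pi_v^\vee\times\sigma_v)$ is entire, and hence so is $\cE_v(s,\pi,\sigma)$.

Let $S_{k,w}(\fn_1)$ be the space of holomorphic cusp forms of type $(k,w)$ and tame level $K_1(\fn_1)$. Besides the $T(u)$, it carries the operators $\langle t\rangle\varphi=t_p^w\varphi(\,\cdot\,t)$ for $t\in\Ad_f^\times$, and $T_v$ for $v\nmid p$. For integral $y$,
\begin{equation}\label{eq:hecke}
 \ba(y,T_v\varphi)=\ba(\varpi_vy,\varphi)+q_v^{-1}\ba(\varpi_v^{-1}y,\langle\varpi_v\rangle\varphi),
\end{equation}
the second term being omitted if $v\mid\fn_1$. Let $\bh$ be the inverse limit of the $\cO$-algebras generated by these operators on the finite-dimensional stable subspaces of $\bigoplus_{k\geq2,\,w}eS_{k,w}(\fn_1)$.

The operators $T(u)\langle t\rangle$ give a map to $\bh^\times$ from the group $\mathbf G=\fo_p^\times\times\mathrm{Cl}_F(\fn_1p^\infty)$. Let $\mathbf W\subset\mathbf G$ be a complement to the torsion subgroup, and put $\Lambda_{\mathbf W}=\cO[[\mathbf W]]$. A point of a $\Lambda_{\mathbf W}$-algebra is \emph{arithmetic of type $(k,w)$}, for $(k,w)$ regular, if it sends $(u,t)$ to $u^nt^w$ for all $u,t\in\fo_p^\times$ near $1$.

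\begin{thm}[Hida {\cite[Theorems 2.3 and 2.4]{Hid89}}]\label{thm:hida}
The algebra $\bh$ is finite and torsion-free over $\Lambda_{\mathbf W}$. If $P$ is an arithmetic point of $\Lambda_{\mathbf W}$ of type $(k,w)$, then $\bh\otimes_{\Lambda_{\mathbf W},P}\Qb$ acts faithfully on the finite-dimensional eigenspace $eS_{k,w}(\fn_1)[P]$.
\end{thm}

Let $\II$ be a normal domain, finite and torsion-free over $\Lambda_{\mathbf W}$, with a $\Lambda_{\mathbf W}$-algebra map $\lambda:\bh\to\II$. By Theorem \ref{thm:hida}, each arithmetic point of $\II$ determines a nearly ordinary $\pi$. The arithmetic points of any one type form a dense Galois-stable set. By Chebotarev's theorem and Lemma \ref{lem:points}(i), $\II$ is a family. We call it a \emph{primitive Hida family of tame level $\fn_1$} if these $\pi$ have prime-to-$p$ conductor exactly $\fn_1$. By Lemma \ref{lem:rigid} it is enough to check this at one point, so every nearly ordinary $\pi$ lies in such a family.

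Fix a primitive $\II$, and extend $\lambda$ to $\bh_\II=\bh\otimes_{\Lambda_{\mathbf W}}\II$. The \emph{congruence ideal} is $\fc=\lambda(\operatorname{Ann}_{\bh_\II}(\ker\lambda))$.

\begin{lemma}\label{lem:cong}
For each arithmetic point $\pi$ there is $H\in\fc$ with $H(\pi)\neq0$.
\end{lemma}

\begin{proof}
Let $P$ be the point of $\Lambda_{\mathbf W}$ below $\pi$. By strong multiplicity one, the generalised eigenspace of $\pi$ in $eS_{k,w}(\fn_1)[P]$ is the line spanned by $f_\pi$. So the corresponding local factor of $\bh\otimes_P\Qb$ is $\Qb$. Since $\ker\lambda$ is an $\II$-direct summand of $\bh_\II$, its fibre at the point $\pi\circ\lambda$ of $\bh_\II$ is zero. Now apply Nakayama's lemma.
\end{proof}

Put $\cA=\II\hot\JJ$. It is torsion-free over $\II$. By Lemma \ref{lem:cong}, an element $\cL\in\Frac(\II)\otimes_\II\cA$ with $\fc\cL\subset\cA$ has a well-defined value at every critical point. If $\sigma$ has type $(l,w')$, then $(\pi,\sigma)$ is critical for all $\pi$ of type $(l+2,w')$. So the critical points with $\sigma$ regular are dense in $\cA$, by Lemma \ref{lem:points}(ii). This proves the uniqueness in Theorem A.

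\subsection{Construction of the $p$-adic $L$-function}\label{sec:construction}

Let $(\pi,\sigma)$ be critical, with notation as in \eqref{eq:ab}. Put $m=k-l=a+b+1$ and $\omega=\omega_\sigma\omega_\pi^{-1}$. With $n=(k+w)/2$ and $n'=(l+w')/2$, we have $n=n'+b$. For a Schwartz function $\Phi_v$ on $F_v^2$ write
\[ \Phi_v'(u,u')=\int\Phi_v(u,x)\psi_v(-xu')\,dx. \]
We choose Whittaker functions $W_v$ of $\sigma_v$, and functions $\Phi_v$, as follows:
\[
\begin{array}{lll}
 v\notin S,\ v\nmid p: & W_v=W_v^\circ, & \Phi_v=\one_{\fd_v\times\fo_v};\\[2pt]
 v\in S: & W_v(\ma(y))=\one_{\fo_v^\times}(y), & \Phi_v=\#(\fo_v/\fn_v)^\times\cdot\one_{\fd_v\fn_v\times(1+\fn_v)};\\[2pt]
 v\mid p: & W_v(\ma(y))=\alpha_v(y)\one_{\fo_v^\times}(y),\quad & \Phi_v'(u,u')=\omega_v(u')\one_{\fo_v^\times\times\fo_v^\times}(u,u').
\end{array}
\]
In the first line $W_v^\circ$ is the newvector of $\sigma_v$. At a real place take $\Phi_\tau(u,u')=2^{-m_\tau}(u+iu')^{m_\tau}e^{-\bpi(u^2+u'^2)}$. Let $g\in\sigma$ be the holomorphic form with finite Whittaker function $\prod W_v$. Let $E(s)$ be the Eisenstein series attached to the section
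\[
 f_{\Phi}(h,s)=|\det h|^s\int_{\Ad^\times}\Phi((0,t)h)\,\omega(t)|t|^{2s}\,d^\times t.
\]
The next lemma is proved in \S\ref{sec:eis}.

\begin{lemma}\label{lem:eis}
For any choice of $W_v$ and $\Phi_v$ at the places $v\in S$, the series $E(s)$ is entire. Its value $E=E(0)$ has an expansion of the form \eqref{eq:qexp}, with $b$ in place of $n$, and
\[
 \ba(y,E)=y_p^b\,\one_{\fo_p^\times}(y_p)\,\mathbf E(y),\qquad \mathbf E(y)=\prod_{v\nmid p\infty}\int_{F_v^\times}\Phi_v'(ty_v,t^{-1})\,\omega_v(t)|t|^{-1}d^\times t.
\]
The product $gE$ is a nearly holomorphic cusp form of type $(k,w)$.
\end{lemma}

Define
\[ \Xi_{\pi,\sigma}=(-1)^{|b|}\,e\Hol(gE). \]
This form has central character $\omega_\pi$, and $T(u)$ acts on it by $\hat\alpha(u)$ for $u\in\fo_p^\times$. Both $g$ and $E$ have tame level $K_1(\fn)$, since depleting a newvector raises its level by at most $\mathfrak p_v^2$. In view of its central character, $\Xi_{\pi,\sigma}$ has tame level $K_0(\fn)\cap K_1(\fn_1)$.

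\begin{prop}\label{prop:adic}
The collection $(\Xi_{\pi,\sigma})$, indexed by the critical points, is $\cA$-adic.
\end{prop}

\begin{proof}
Put $\mathbf g(y)=\prod_{v\nmid p\infty}W_v(\ma(y_v))$. This is a universal polynomial in traces and determinants of Frobenius elements outside $S'$, so it belongs to $\JJ$. For $v\nmid p$ and $t\in F_v^\times$, the number $\omega_v(t)$ is a value of $\det\rho_\sigma/\det\rho_\pi$, so it belongs to $\cA$. Each local integral in $\mathbf E(y)$ is a finite sum over cosets of $\fo_v^\times$ (for $v\notin S$) or of $1+\fn_v$ (for $v\in S$). In the second case the volume of a coset is cancelled by the constant in $\Phi_v$. Hence $\mathbf E(y)\in\cA$.

Multiplying the two expansions gives the finite sum
\[ \ba(y,gE)=\sum_{\xi+\xi'=1}\ba(\xi y,g)\,\ba(\xi'y,E), \]
taken over totally positive $\xi,\xi'$ such that $\xi y$ and $\xi'y$ are units at $p$. Suppose $y_p\in p^M\fo_p$. Then $\xi'y_p\equiv-\xi y_p\bmod p^M$, so $(\xi'y_p)^b\equiv(-1)^{|b|}(\xi y_p)^b$. Since $n'+b=n$, we obtain
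\[
 (-1)^{|b|}\ba(y,gE)\equiv\sum_{\xi+\xi'=1}\hat\alpha(\xi y_p)\,\mathbf g(\xi y)\,\mathbf E(\xi'y)\pmod{p^M}.
\]
The right side belongs to $\cA$, because $\hat\alpha(u)=\lambda(T(u))$. Now apply \eqref{eq:e} and Lemma \ref{lem:points}(i).
\end{proof}

Let $H\in\fc$, say $H=\lambda(\eta)$ with $\eta=\sum T_i\otimes c_i\in\operatorname{Ann}(\ker\lambda)$. By Lemma \ref{lem:trace}, $\Tr\Xi$ is $\cA$-adic. The operators $\langle t\rangle$ act on it through $\lambda$. So by \eqref{eq:hecke} and Lemma \ref{lem:points}(i), $T\Tr\Xi$ is $\cA$-adic for every $T\in\bh$. We define
\[ \cL^S_H=\sum_ic_i\,\ba(1,T_i\Tr\Xi)\in\cA. \]

\subsection{The interpolation formula}

Let $\cV(s,\pi,\sigma)$ be the right side of \eqref{eq:main}, with $\cE_v$ and $\Lambda$ evaluated at $s$ instead of $0$. Define $\cV^S$ in the same way using $\Lambda^S$. For $W'_v$ in the $\overline\psi_v$-Whittaker model of $\pi_v^\vee$, put
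\[
 Z_v(s)=Z(s,W_v',W_v,\Phi_v)=\int_{\mn(F_v)\backslash G(F_v)}W_v'(h)W_v(h)\Phi_v((0,1)h)|\det h|^s\,dh.
\]
The analytic input is the following statement, proved in \S\ref{sec:integral}.

\begin{prop}\label{prop:period}
Given $\pi$ and $(W'_v)_{v\in S}$, there is a linear functional $\cP$ on holomorphic cusp forms of type $(k,w)$ and central character $\omega_\pi$, factoring through the projection to $\pi$, with the following properties.
\begin{enumerate}[(i)]
\item For every $\sigma$ with $(\pi,\sigma)$ critical, and any choice of $(W_v,\Phi_v)_{v\in S}$,
\[ \cP(\Xi_{\pi,\sigma})=\Bigl[\cV^S(s,\pi,\sigma)\prod_{v\in S}Z_v(s)\Bigr]_{s=0}. \]
\item If the $W'_v$ are the normalised newvectors, then $\cP$ is invariant under the tame level group $K_1(\fn_1)$, and $\cP(f_\pi)=[K:K_0(\fn_1)]^{-1}$.
\end{enumerate}
\end{prop}

\begin{thm}\label{thm:depleted}
There is $\cL^S\in\Frac(\II)\otimes_\II\cA$ with $\fc\cL^S\subset\cA$ and $\cL^S(\pi,\sigma)=\cV^S(0,\pi,\sigma)$ at every critical point.
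\end{thm}

\begin{proof}
Use the data of \S\ref{sec:construction}, and let the $W_v'$ be newvectors. For $v\in S$, the integrand of $Z_v(s)$ is supported on $\mn(F_v)K_1(\fn)_v$, where it equals $\#(\fo_v/\fn_v)^\times$. So $\prod_{v\in S}Z_v(s)=[K:K_0(\fn)]^{-1}$. Proposition \ref{prop:period} gives
\[
 \cP(\Tr\Xi_{\pi,\sigma})=[K_0(\fn_1):K_0(\fn)]\,\cP(\Xi_{\pi,\sigma})=\cV^S(0,\pi,\sigma)\,\cP(f_\pi).
\]
The projection of $\Tr\Xi_{\pi,\sigma}$ to $\pi$ is a multiple of $f_\pi$, so it equals $\cV^S(0,\pi,\sigma)f_\pi$.

The form $\Tr\Xi_{\pi,\sigma}$ lies in $eS_{k,w}(\fn_1)[P]$, where $P$ is the point below $\pi$. The specialisation of $\eta$ acts on this space and preserves each isotypic component. Its image lies in the line spanned by $f_\pi$, and it multiplies $f_\pi$ by $H(\pi)$. It is therefore $H(\pi)$ times the projection to $\pi$. Thus $\cL_H^S(\pi,\sigma)=H(\pi)\cV^S(0,\pi,\sigma)$. By density, $\cL^S=\cL^S_H/H$ is independent of the choice of $H\neq0$.
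\end{proof}

\subsection{Restoring the bad Euler factors}

Let $\Gamma\cong\ZZ_p$ be the Galois group of the cyclotomic $\ZZ_p$-extension of $F$. Below, $\chi$ runs over its characters of finite order.

\begin{lemma}\label{lem:onevar}
For each critical $(\pi,\sigma)$ there is $\mathcal M_{\pi,\sigma}\in\cO[[\Gamma]]\otimes_\cO\Qb$ whose value at every $\chi$ is $\cV(0,\pi,\sigma\otimes\chi)$.
\end{lemma}

\begin{proof}
For $v\in S$, the factor $L(s,\pi_v^\vee\times\sigma_v)$ is a finite sum of integrals $Z(s,W_v',W_v,\Phi_v)$ \cite[\S14]{Jac72}. As $\chi_v$ is unramified, twisting by it only shifts $s$. So the same sum, with $W_v$ replaced by $W_v\cdot(\chi_v\circ\det)$, gives the $L$-factor for $\sigma_v\otimes\chi_v$. Fix one triple $(W'_v,W_v,\Phi_v)$ at each $v\in S$, and form $\Xi_\chi=\Xi_{\pi,\sigma\otimes\chi}$ from these twisted data. By Proposition \ref{prop:period}(i), it suffices to show that $\chi\mapsto\cP(\Xi_\chi)$ lies in $\cO[[\Gamma]]\otimes\Qb$.

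The coefficients $\mathbf g(y)$ are now $\prod_{v\nmid p\infty}\chi_v(y_v)$ times numbers in a fixed finitely generated $\cO$-module. Each $\Phi'_v$ takes finitely many values, and the integrand in $\mathbf E(y)$ is invariant under an open subgroup of $\fo_v^\times$ independent of $y$ and $\chi$. So after rescaling the data, all $\mathbf g(y)$ and $\mathbf E(y)$ lie in $\cO'[[\Gamma]]$ for one finite extension $\cO'$, which we take to contain the values of $\hat\alpha$. The proof of Proposition \ref{prop:adic} then shows that $(\Xi_\chi)$ is $\cO'[[\Gamma]]$-adic.

The forms $\Xi_\chi$ lie in the image of $e$. Their type, tame level, central character and character under $T(\fo_p^\times)$ do not depend on $\chi$. These conditions bound the conductor of any contributing representation, and each such representation contributes a line at $p$. So all the $\Xi_\chi$ lie in one finite-dimensional space. On this space $\cP$ is a finite linear combination of the functionals $\ba(y,\cdot)$, and the lemma follows.
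\end{proof}

\begin{thm}\label{thm:primitive}
There is $\cL\in\Frac(\II)\otimes_\II(\II\hot\widetilde\JJ)$ with $\fc\cL\subset\II\hot\widetilde\JJ$ and $\cL(\pi,\sigma)=\cV(0,\pi,\sigma)$ at every critical point with $\sigma$ compatible.
\end{thm}

\begin{proof}
We may assume that $\JJ$ is a normal domain. Twisting by the tautological character of $\Gamma$ makes $\JJ[[\Gamma]]$ a family of tame level $\fn_2$, and each $\sigma\otimes\chi$ is a classical point of it. For $H\in\fc$, Theorem \ref{thm:depleted} applied to this family gives
\[ \cL_H^S\in\cA[[\Gamma]]=\cA[[X]], \]
where $1+X$ generates $\Gamma$. With $P_v$ as in Proposition \ref{prop:local}, put $D=\prod_{v\in S}P_v([\Frob_v])\in\cA[[X]]$.

The image of $\Frob_v$ in $\Gamma$ is non-trivial, since $q_v$ is not a root of unity. So modulo any maximal ideal of $\cA$, the series $[\Frob_v]$ is non-constant, and hence transcendental over the residue field. As $P_v$ has constant term $1$, the series $D$ is non-zero modulo every maximal ideal of $\cA$. On each local factor of $\cA$ we may therefore perform Weierstrass division:
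\[ \cL_H^S=D\,\mathcal Q_H+\mathcal U_H, \]
with $\mathcal Q_H\in\cA[[X]]$ and $\mathcal U_H$ a polynomial of degree less than the Weierstrass degree of $D$.

Specialise at a critical $(\pi,\sigma)$ with $\sigma$ compatible. Comparing values at all $\chi$ gives
\[ \cL_H^S(\pi,\sigma)=D(\pi,\sigma)\cdot H(\pi)\mathcal M_{\pi,\sigma} \]
in $\cO'[[X]][1/p]$, for some finite extension $\cO'$. Specialisation preserves the Weierstrass degree of $D$. By uniqueness of division in this ring, $\mathcal Q_H(\pi,\sigma)=H(\pi)\mathcal M_{\pi,\sigma}$. The constant term $\cL_H\in\cA$ of $\mathcal Q_H$ thus takes the value $H(\pi)\cV(0,\pi,\sigma)$. By density, $\cL=\cL_H/H$ is independent of $H\ne0$, and it has the required properties.
\end{proof}

\section{The functional equation}

\subsection{The dual families}

Put $\sigma^*=\sigma^\vee\otimes|\det|$, so that $\rho_{\sigma^*}=\rho_\sigma^\vee(2)$. Dualising and twisting the pseudo-representation makes the ring $\JJ$ into a second family, with classical points $\sigma^*$.

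If $\pi$ is nearly ordinary, so is $\pi^\vee$, with $(\mu_v,\nu_v)$ replaced by $(\nu_v^{-1},\mu_v^{-1})$. Let $\pi$ run over the arithmetic points of $\II$. The eigenvalues of $\langle t\rangle$ and $T(u)$ on $f_{\pi^\vee}$ are the values of $\lambda(\langle t\rangle^{-1})$ and $\lambda(T(u)\langle u\rangle^{-1})$. The eigenvalues of $T_v$ are interpolated in $\II$ by the last part of Proposition \ref{prop:local}. By Lemma \ref{lem:points}(i) we obtain a homomorphism $\lambda^\vee:\bh\to\II$. On $\mathbf G$ it differs from $\lambda$ by the involution $(u,t)\mapsto(u,u^{-1}t^{-1})$, which permutes the arithmetic characters. So $(\II,\lambda^\vee)$ is a primitive Hida family with arithmetic points $\pi^\vee$.

Passing from $(\pi,\sigma)$ to $(\pi^\vee,\sigma^*)$ replaces $j$ by $2-j$ and interchanges $a$ and $b$. It therefore preserves criticality. Let $\cL^*$ be the function of Theorem \ref{thm:primitive} for the dual families, so that $\cL^*(\pi,\sigma)=\cV(0,\pi^\vee,\sigma^*)$.

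\subsection{Comparison of the two functions}

The signs $\omega_{\sigma,v}(-1)$, for $v\nmid p\infty$, are interpolated by the determinant of the pseudo-representation. With $\varepsilon_v$ as in Proposition \ref{prop:local} on each component of $\widetilde\JJ$, put
\[ \boldsymbol\varepsilon=\prod_{v\nmid p\infty}\omega_{\sigma,v}(-1)\,\varepsilon_v\in(\II\hot\widetilde\JJ)^\times. \]
The factors at places not dividing $\fd\fn$ equal $1$.

\begin{thm}\label{thm:fe}
We have $\cL=(-1)^d\,\boldsymbol\varepsilon\,\cL^*$.
\end{thm}

\begin{proof}
By density it suffices to compare values at a critical $(\pi,\sigma)$ with $\sigma$ regular. The terms $\langle\pi,\pi\rangle$ and $\cE_v^{\mathrm{ad}}(\pi)$ are unchanged on replacing $\pi$ by $\pi^\vee$. Write $\varepsilon_v(s)=\varepsilon(s,\pi_v^\vee\times\sigma_v,\psi_v)$. It is unchanged on replacing $\psi_v$ by $\overline\psi_v$, since the determinant of the parameter is a square. At a real place it equals $(-1)^{k_\tau}=(-1)^w$. The complex functional equation \cite[\S19]{Jac72} therefore reads
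\[ \Lambda(0,\pi^\vee\times\sigma)=(-1)^{dw}\prod_{v\nmid\infty}\varepsilon_v(0)\cdot\Lambda(0,\pi\times\sigma^*). \]

For $v\mid p$ we have
\begin{align*}
 \gamma(1-s,\sigma_v^\vee\otimes\mu_v,\overline\psi_v)^{-1}&=\omega_{\sigma,v}(-1)\,\gamma(s,\sigma_v\otimes\mu_v^{-1},\overline\psi_v),\\
 \gamma(s,\pi_v^\vee\times\sigma_v,\overline\psi_v)&=\gamma(s,\sigma_v\otimes\mu_v^{-1},\overline\psi_v)\,\gamma(s,\sigma_v\otimes\nu_v^{-1},\overline\psi_v).
\end{align*}
These give the identity of entire functions
\[ \cE_v(-s,\pi^\vee,\sigma^*)=\omega_{\sigma,v}(-1)\,\varepsilon_v(s)\,\cE_v(s,\pi,\sigma). \]
Finally, $i^{dj}=(-1)^{d(j-1)}i^{d(2-j)}$ and $\prod_{v\nmid\infty}\omega_{\sigma,v}(-1)=(-1)^{dw'}$. Collecting terms,
\[ \cV(0,\pi,\sigma)=(-1)^{d(w+w'+j-1)}\,\boldsymbol\varepsilon(\pi,\sigma)\,\cV(0,\pi^\vee,\sigma^*). \]
Since $w+w'+j=2w'$, the sign is $(-1)^d$.
\end{proof}

\section{Proofs of Lemma \ref{lem:eis} and Proposition \ref{prop:period}}\label{sec:integral}

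\subsection{The Eisenstein series}\label{sec:eis}

For $v\mid p$ we have $\Phi_v(0,u')=0$ and $\Phi'_v(u,0)=0$ identically. In particular $\Phi(0)=\int\Phi=0$, so $E(s)$ is entire \cite[\S19]{Jac72}. The constant term of $E(s)$ at $\ma(y)$ is a sum of two integrals, of $\Phi(0,t)$ and of $\Phi'(ty,0)$ against characters, so it vanishes too.

The Whittaker function of $E(s)$ is the product of the local integrals $\int f_{\Phi_v}(J^{-1}\mn(x)h,s)\psi_v(-x)\,dx$. The bottom row of $J^{-1}\mn(x)\ma(y)$ is $(y,x)$. So at $h=\ma(y)$ the local integral is
\[ |y|^s\int\Phi_v'(ty,t^{-1})\,\omega_v(t)|t|^{2s-1}d^\times t. \]
For $v\mid p$ this equals $\one_{\fo_v^\times}(y)$.

At a real place, drop the index $\tau$. We have $\omega(t)=t^j$ and $m+j=2a+2$. Integrating over $t$ first, the local integral becomes
\[
 (i/2)^m\,\bpi^{-s-a-1}\,\Gamma(s+a+1)\,|y|^s\int_{\mathbb R}\frac{(x-iy)^b}{(x+iy)^{a+1}}\,(x^2+y^2)^{-s}e^{-2\bpi ix}\,dx.
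\]
Repeated integration by parts continues this to $s=0$, where we may close the contour in the lower half-plane. For $y<0$ we get $0$. For $y>0$, the pole at $x=-iy$ gives $y^be^{-2\bpi y}$ times a polynomial in $y^{-1}$. The constant term of this polynomial is
\[ (i/2)^m\,\bpi^{-a-1}\,(-2\bpi i)^{a+1}(-2i)^b=1. \]
This proves the formula for $\ba(y,E)$.

By strong approximation, this expansion shows that $E$ is killed by a power of each lowering operator. Hence so is $gE$, which has weight $k$ and decreases rapidly modulo the centre. At every cusp the expansion of $g$ involves only $\xi\gg0$, and that of $E$ only $\xi\gg0$ and $\xi=0$. So $gE$ is cuspidal. A cuspidal representation to which it projects non-trivially contains a vector of weight $k$ on which the lowering operators are nilpotent. It is thus a Hilbert representation of type $(k-2r,w)$ with $r\geq0$. Only finitely many of these occur at a given level. This proves Lemma \ref{lem:eis}. \qed

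\subsection{The ordinary functional at $p$}

Fix $v\mid p$ and drop it from the notation. We use the local functional equation \cite[Theorem 2.18]{JL70}. For $W$ in the $\psi$-Whittaker model of a generic representation $\varrho$, and a character $\chi$,
\begin{equation}\label{eq:JL}
 \int W(\ma(y)J)(\omega_\varrho\chi)^{-1}(y)|y|^{\frac12-s}d^\times y=\gamma(s,\varrho\otimes\chi,\psi)\int W(\ma(y))\chi(y)|y|^{s-\frac12}d^\times y.
\end{equation}
Since $\pi$ is generic and essentially unitary, $\langle W,W'\rangle=\int W(\ma(y))W'(\ma(y))\,d^\times y$ converges absolutely. It is an invariant pairing between the $\psi$-model of $\pi$ and the $\overline\psi$-model of $\pi^\vee$.

Let $W'_M$ be the vector of $\pi^\vee=\pi\otimes\omega_\pi^{-1}$ with Kirillov function $\nu^{-1}|\cdot|^{1/2}\one_{\varpi^{-M}\fo}$. It is a multiple of $\ma(\varpi^M)W_0'$. Hence any given compact subgroup of $\bar\mn(F)$ fixes it for $M$ large. For $W\in\pi$, the number
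\[ \ell(W)=\langle W,J^{-1}W'_M\rangle=\int W(\ma(y)J)\nu^{-1}(y)|y|^{1/2}d^\times y\qquad(M\gg0) \]
is independent of $M$. By \eqref{eq:JL} with $\chi=\mu^{-1}$,
\[ \ell(W)=\lim_{s\to0}\gamma(s,1,\psi)\,\gamma(s,\nu\mu^{-1},\psi)\int W(\ma(y))\alpha^{-1}(y)|y|^s\,d^\times y. \]
Here $\gamma(s,1,\psi)=N\fd^{1/2-s}(1-q^{-s})/(1-q^{s-1})$ vanishes at $s=0$. So $\ell(W)$ depends only on the germ of the Kirillov function at $0$, and $\ell(\ma(u)W)=\alpha(u)\ell(W)$. It follows that $\bigotimes_{v\mid p}\ell_v$ is an eigenfunctional for $T(\mathbf p)$ with the unit eigenvalue $\hat\alpha(\mathbf p)$. It is therefore invariant under $e$.

Put $C=N\fd^{3/2}\,q/(q+1)$. For the vector $W^{\mathrm{ord}}$ with Kirillov function $\alpha\one_\fo$, the last formula gives
\begin{equation}\label{eq:denominator}
 \ell(W^{\mathrm{ord}})=\frac{N\fd^{1/2}\,\gamma(0,\nu\mu^{-1},\psi)}{1-q^{-1}}=C\,B\,\cE^{\mathrm{ad}}(\pi).
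\end{equation}

\begin{lemma}\label{lem:zetap}
Let $W$ and $\Phi$ be the data of \S\ref{sec:construction} at $v$. For $M$ large,
\[ Z(s,J^{-1}W'_M,W,\Phi)=C\,\gamma(s,\sigma\otimes\nu^{-1},\overline\psi)^{-1}. \]
\end{lemma}

\begin{proof}
The integral equals $Z(s,W'_M,JW,J\Phi)$. Use the coordinates $h=t\,\ma(y)\bar\mn(x)$. The measure is a constant multiple of $|y|^{-1}d^\times t\,d^\times y\,dx$. The constant is $C$, because $K_0(\varpi)$ has volume $(q+1)^{-1}$, while $\varpi\fd$ has volume $q^{-1}N\fd^{-3/2}$.

Write $\Phi(u,x)=\one_{\fo^\times}(u)\phi(x)$, so that $\int\phi(x)\psi(-xy)\,dx=\omega(y)\one_{\fo^\times}(y)$. Then
\[ (J\Phi)((0,1)h)=\Phi(-t,tx)=\one_{\fo^\times}(t)\,\omega(t)^{-1}\phi(x). \]
The factor $\omega(t)^{-1}$ cancels the central character of $W'_M\cdot JW$. As $x$ stays in a compact set, for $M$ large $W'_M$ is fixed by $\bar\mn(x)$, and its cut-off in $y$ has no effect. Since $\bar\mn(x)J=J\mn(-x)$, for $\operatorname{Re}s$ large the integral is
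\[ C\int\phi(x)\int W(\ma(y)J\mn(-x))\,\nu^{-1}(y)|y|^{s-\frac12}\,d^\times y\,dx. \]
Apply \eqref{eq:JL} to $\mn(-x)W$, with $\chi=\omega_\sigma^{-1}\nu$ and with $1-s$ in place of $s$. On $\fo^\times$ we have $\alpha\chi=\omega^{-1}$. So the inner integral is
\[ \gamma(1-s,\sigma^\vee\otimes\nu,\psi)\int_{\fo^\times}\psi(-xy)\,\omega^{-1}(y)\,d^\times y. \]
Integrating against $\phi$ leaves just the $\gamma$-factor, which equals $\gamma(s,\sigma\otimes\nu^{-1},\overline\psi)^{-1}$.
\end{proof}

\subsection{The global integral}

Write $(\varphi,\varphi')$ for the integral of $\varphi\varphi'$ over $\mathrm{PGL}_2(F)\backslash\mathrm{PGL}_2(\Ad)$. The form $\varphi_\pi'=\overline{\varphi_\pi}\,|\det|^{-w}$ is the antiholomorphic newform of $\pi^\vee$. Let $\varphi'_M$ be obtained from it by substituting the given $W_v'$ at $v\in S$, and $J^{-1}W'_M$ at each $v\mid p$. Define
\[ \cP(\varphi)=\frac{\lim_{M\to\infty}(\varphi,\varphi'_M)}{\langle\pi,\pi\rangle\prod_{v\mid p}C_v\,\cE_v^{\mathrm{ad}}(\pi)}. \]
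This factors through the projection to $\pi$. By uniqueness of the local invariant pairings, on $\pi$ it is the product of $\bigotimes\ell_v$ with a functional away from $p$. So the limit is attained for $M$ large, and $\cP\circ e=\cP$.

Suppose the $W'_v$ are newvectors. Then $\cP$ is invariant under the tame level group $K_1(\fn_1)$. The local pairing of the two newvectors at $v\mid p$ is $B_v$. So \eqref{eq:denominator} gives
\[ \lim_M(f_\pi,\varphi'_M)=(\varphi_\pi,\varphi'_\pi)\prod_{v\mid p}C_v\,\cE_v^{\mathrm{ad}}(\pi). \]
Together with \eqref{eq:petersson}, this proves part (ii) of Proposition \ref{prop:period}.

For part (i), we have $(\Hol(gE),\varphi'_M)=(gE,\varphi'_M)$, since the terms with $r\neq0$ lie in representations other than $\pi$. For $\operatorname{Re}s$ large, unfolding gives $(gE(s),\varphi'_M)=\prod_vZ_v(s)$. At a finite place outside $S'$, the unramified calculation gives $Z_v(s)=L(s,\pi_v^\vee\times\sigma_v)$. At $v\mid p$, Lemma \ref{lem:zetap} gives $C_v\,\cE_v(s,\pi,\sigma)L(s,\pi_v^\vee\times\sigma_v)$. At a real place,
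\begin{align*}
 Z_\tau(s)&=(i/2)^{m}\,\bpi^{-s-a-1}\,\Gamma(s+a+1)\int_0^\infty y^{s+a+l}e^{-4\bpi y}\,d^\times y\\
 &=i^{m}\,2^{1-k}\,\Gamma_{\mathbb C}(s+a+1)\,\Gamma_{\mathbb C}(s+a+l).
\end{align*}
Since $m_\tau-2b_\tau=j$, we have $(-1)^{|b|}i^{|m|}=i^{dj}$. Multiplying the local factors and continuing to $s=0$ proves part (i). \qed

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

In this section, classical points of $\Ru$ are those attached to regular $\sigma$ unramified outside $S'$. Their conductor exponent at $v\in S$ is at most $2$ more than the Swan conductor of $\overline\rho$, so their tame levels are bounded. Let $\mathfrak K\subset\Ru$ be the ideal of elements vanishing at all of them. We must show $\mathfrak K=0$, and may enlarge $\cO$ freely.

Fix a lift of $\det\overline\rho$ which is the inverse cyclotomic character times a character of finite order. Let $R$ be the quotient of $\Ru$ with this determinant. It suffices to prove that
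\begin{equation}\label{eq:claim}
 \mathfrak K\text{ maps to zero in }R.
\end{equation}
Indeed, since $p$ is odd, twisting gives $\Ru=R[[\Delta]]$, where $\Delta$ is the maximal abelian pro-$p$ quotient of $G_{F,S'}$. By \eqref{eq:claim} the subring $R$ meets $\mathfrak K$ trivially, so $R$ is $\cO$-flat. Twisting by a finite-order character $\theta$ of $\Delta$ permutes the classical points. So \eqref{eq:claim}, applied over $\cO[\theta]$, shows that $\mathfrak K$ dies under $\theta:R[[\Delta]]\to R\otimes\cO[\theta]$. As $R$ is flat, these maps are jointly injective.

\subsection{Patching}

A \emph{Taylor--Wiles set} is a finite set $Q$ of primes $v\notin S'$ such that $q_v\equiv1\bmod p$ and $\overline\rho(\Frob_v)$ has distinct eigenvalues. Let $R_Q$ be the analogue of $R$ with ramification allowed at $Q$. At $v\in Q$ its universal representation is a sum $\chi_{v,1}\oplus\chi_{v,2}$ of tame characters. The $\chi_{v,1}$ make $R_Q$ an algebra over $\cO[\Delta_Q]$, where $\Delta_Q$ is the maximal $p$-quotient of $\prod_{v\in Q}(\fo/\mathfrak p_v)^\times$. Its quotient by the augmentation ideal is $R$. Let $\TT_Q$ be the image of $R_Q$ in the product over its classical points of type $(2,-2)$.

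Let $R_v$ be the local framed deformation ring with our fixed determinant, and let $R^{\mathrm{loc}}$ be the completed tensor product of the $R_v$ over $v\in S'$. Write $\underline z$ for $4|S'|-1$ framing variables. We use three known results.

\begin{enumerate}[(a)]
\item \cite[Proposition 3.2.5]{Kis09}. There is $r$ such that for each $N\geq1$ there is a Taylor--Wiles set $Q_N$ of size $r$, with $q_v\equiv1\bmod p^N$ for $v\in Q_N$, and a surjection of $R^{\mathrm{loc}}$-algebras
\[ R_\infty:=R^{\mathrm{loc}}[[\underline x]]\longrightarrow R_{Q_N}[[\underline z]]. \]
Here $\underline x$ denotes $r-d+|S'|-1$ variables.

\item For $v\nmid p$, the ring $R_v$ is reduced and $\cO$-flat \cite[Theorem 2.5]{Sho18}. For $v\mid p$, the potentially crystalline supercuspidal points, with the Hodge--Tate weights of type $(2,-2)$, are dense in $R_v$ \cite[Theorems 1.1 and 1.6, Corollary 1.3]{BIP23}. These results are stated without fixing the determinant. As $p$ is odd, our versions follow by twisting.
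\end{enumerate}

By a \emph{component} $\mathcal C$ we mean a choice, over a finite extension of $\cO$, of a geometrically irreducible component of $R_v$ for each $v\in S$, and of a potentially crystalline deformation ring as in (b), of some supercuspidal inertial type, for each $v\mid p$. The completed tensor product $R_{\mathcal C}$ of these is a domain of dimension $1+3|S'|+d$. By (b) and Lemma \ref{lem:points}(ii), the map $R^{\mathrm{loc}}\to\prod_{\mathcal C}R_{\mathcal C}$ is injective.

\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item \cite[\S3.1]{Gee11}. For each $\mathcal C$, the ring $R\otimes_{R^{\mathrm{loc}}}R_{\mathcal C}$ is finite over $\cO$. For each Taylor--Wiles set $Q$ and each character $\theta$ of $\Delta_Q$, the ring $R_Q$ has a classical point of type $(2,-2)$ lying on $\mathcal C$ and inducing $\theta$.
\end{enumerate}
Here $\theta$ amounts to a choice of local component at each $v\in Q$. Our components above $p$ are non-ordinary. So the hypothesis (ord) of \cite[Proposition 3.1.5]{Gee11} asks only for a modular lift of parallel weight two which is not special above $p$, and such a lift always exists (cf.\ \cite[\S3.1]{Kis09}).

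\begin{prop}\label{prop:patch}
For each Artinian quotient $A$ of $R$ there is a Taylor--Wiles set $Q$ such that $R_Q\to A$ factors through $\TT_Q$.
\end{prop}

\begin{proof}
Put $S_\infty=\cO[[\ZZ_p^r]][[\underline z]]$, with maximal ideal $\mathfrak s$. It has dimension $r+4|S'|$, which is also the dimension of each $R_{\mathcal C}[[\underline x]]$. Let $\fm$ be the maximal ideal of $R_\infty$, and $I_N$ the kernel of $R_\infty\to\TT_{Q_N}[[\underline z]]$. Choose surjections $\ZZ_p^r\to\Delta_{Q_N}$, and lift the resulting maps $S_\infty\to R_{Q_N}[[\underline z]]$ to maps $\iota_N:S_\infty\to R_\infty$.

The rings $R_\infty/\fm^N$ are finite. After passing to a subsequence and renumbering, there are therefore an ideal $I\subset R_\infty$ and a map $\iota:S_\infty\to R_\infty$ with
\[ I+\fm^N=I_N+\fm^N,\qquad\iota\equiv\iota_N\bmod\fm^N\qquad\text{for all }N. \]
We claim that $I=0$. Then $I_N\subset\fm^N$, so $R_{Q_N}\to R/\fm_R^N$ factors through $\TT_{Q_N}$, as required.

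Fix $\mathcal C$ and extend scalars to its ring of definition. Let $B_N$ and $B$ be the quotients of $R_{\mathcal C}[[\underline x]]$ by $I_N$ and $I$. They are $S_\infty$-modules through $\iota_N$ and $\iota$. By the first part of (c), the length of $B_N/\mathfrak sB_N$ is bounded by a constant $c$. By Nakayama's lemma, $B/\mathfrak s^tB\cong B_N/\mathfrak s^tB_N$ for $N>ct$. In particular $B$ is finite over $S_\infty$.

Components are stable under change of framing. So by the second part of (c), for each $\theta$ the map $S_\infty\to\overline\ZZ_p[[\underline z]]$ defined by $\theta$ factors through $B_N$. Hence the annihilator of $B_N$ lies in the kernel of $S_\infty\to\cO[\Delta_{Q_N}][[\underline z]]$, which is contained in $\mathfrak s^N$. The same is then true of its Fitting ideal. Since Fitting ideals commute with base change, that of $B$ lies in $\mathfrak s^t$ for every $t$, and so is zero. Thus $\dim B=\dim S_\infty$. As $R_{\mathcal C}[[\underline x]]$ is a domain of this dimension, $I$ maps to zero in it. This holds for every $\mathcal C$, so $I=0$.
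\end{proof}

\subsection{Removing the auxiliary primes}

For an integral ideal $\mathfrak b$ prime to $S'$, let $t_{\mathfrak b}\in\Ru$ be the coefficient of $\mathfrak b$ in the formal Euler product $\prod_{v\notin S'}\det(1-\rho^{\mathrm{univ}}(\Frob_v)[\mathfrak p_v])^{-1}$. Put $t_{\mathfrak b}=0$ for all other fractional ideals.

\begin{prop}\label{prop:lower}
Let $A$ be an Artinian quotient of $R$ killed by $p^M$, and let $\phi:A\to\cO/p^M$ be $\cO$-linear. There are finitely many classical points $\sigma$ of parallel regular weight, unramified outside $S'$ but not necessarily lifting $\overline\rho$, and constants $c_\sigma\in\Qb$, such that for all $\mathfrak b$ prime to $S'$
\[ \phi(t_{\mathfrak b})\equiv\sum_\sigma c_\sigma\,t_{\mathfrak b}(\sigma)\pmod{p^M}. \]
Here $t_{\mathfrak b}(\sigma)$ is the corresponding coefficient for $\rho_\sigma$.
\end{prop}

\begin{proof}
\emph{Step 1: a form with level at $Q$.} Take $Q$ as in Proposition \ref{prop:patch}. By compactness, $\TT_Q\to A$ factors through the image $\TT'$ of $\TT_Q$ at finitely many classical points. Lift $\phi$ to a linear map $\TT'\to\cO$, and write the lift as a $\Qb$-linear combination of points of $\TT'$.

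At each such point take the holomorphic form of type $(2,-2)$ which is spherical outside $S'\cup Q$, has Kirillov function $\one_{\fo_v^\times}$ at $v\in S'$, and has Kirillov function
\[ \frac{\chi_{v,1}(\varpi_vy)-\chi_{v,2}(\varpi_vy)}{\chi_{v,1}(\varpi_v)-\chi_{v,2}(\varpi_v)}\,\one_{\fo_v}(\varpi_vy) \]
at $v\in Q$. The vectors $\chi_{v,i}\one_{\fo_v}$ are fixed by the elements of $K_v$ that are upper unipotent modulo $v$. Our vector is a translate of a combination of them by $\ma(\varpi_v)$, so it is fixed by the elements that are lower unipotent modulo $v$. In $A$ the $\chi_{v,i}$ are unramified, so the displayed function becomes the spherical Kirillov function.

Take the same linear combination of these forms. Let $y$ be an id\`ele whose ideal $\mathfrak a$ is prime to $S'\cup Q$. We obtain a classical cusp form $h$ of parallel weight two, with coefficients in $\cO$, such that
\begin{equation}\label{eq:cong}
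 h\equiv\sum_{\xi\gg0}\phi(t_{\xi\mathfrak a})q^\xi\pmod{p^M}.
\end{equation}
Its level away from $Q$ is $\Gamma_1(\mathfrak f)=\SL_2(F)\cap\ma(y)K_1(\mathfrak f)\ma(y)^{-1}$, for an ideal $\mathfrak f$ with support $S'$ which we take to be divisible by $p^2$.

\emph{Step 2: descent modulo $p^M$.} Enlarge $\cO$ to contain enough roots of unity. Let $Y/\cO$ be the Hilbert modular scheme with $\mu_{\mathfrak f}$-level structure. Let $Y_Q\to Y$ be the \'etale cover given by full level $Q$ structure with fixed Weil pairing. Its group is $\prod_{v\in Q}\SL_2(\fo/\mathfrak p_v)$. Both schemes are smooth with geometrically irreducible fibres, so the $q$-expansion principle holds for them \cite[\S\S4--5]{DR80}.

The form $h$ on $Y_Q$ is fixed by the lower unipotent matrices. By \eqref{eq:cong}, modulo $p^M$ it involves only exponents $\xi$ that are integral at $Q$. So modulo $p^M$ it is also fixed by the upper unipotent matrices. These two subgroups generate the covering group. Hence $h\bmod p^M$ descends to a cusp form $\overline h$ on $Y\otimes\cO/p^M$.

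\emph{Step 3: lifting.} We use the standard description of the compactifications \cite{Cha90}, \cite[\S1]{KL05}, \cite{Sil20}. Let $X$ be the normalisation in $Y$ of the minimal compactification of level one. It is projective over $\cO$, and a power of the Hodge line bundle is ample on it. Let $\mathcal S$ be the coherent sheaf of weight two cusp forms on $X$. The special fibre of $Y$, together with its cusps, is an open and closed subset $Z$ of the locus in $X_{\mathbb F}$ where the Hasse invariant is non-zero.

In the formal neighbourhood of a cusp of $Z$, cusp forms over $\cO$ or $\cO/p^M$ are the series $\sum_{\xi\gg0}c_\xi q^\xi$ invariant under a group of units which permutes the exponents freely. This description commutes with reduction modulo $p^M$. So $\overline h$ is a section of $\mathcal S/p^M$ on $Z$.

Extend it by zero to the rest of the ordinary locus, and multiply by a high power of the canonical lift modulo $p^M$ of the $p^M$-th power of the Hasse invariant. This does not change the $q$-expansion. The product extends to $X\otimes\cO/p^M$, and it lifts to $X$ by Serre's vanishing theorem. We obtain a cusp form $h'$ on $\Gamma_1(\mathfrak f)$, of some parallel weight $k\geq2$, satisfying \eqref{eq:cong}.

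\emph{Step 4: passage to $\GL_2$.} The group $U$ of totally positive units acts on these forms by $q^\xi\mapsto q^{u\xi}$, and it fixes the right side of \eqref{eq:cong}. Let $U_{\mathfrak f}\subset U$ be the subgroup of units congruent to $1$ modulo $\mathfrak f$. Its squares act trivially. As $p$ is odd, we may average and assume that $U_{\mathfrak f}$ fixes $h'$.

Choose representatives for $(\fo/\mathfrak f)^\times/U$, and keep only the terms of $h'$ whose exponent $\xi$ reduces to one of them. The result is a cusp form on $\Gamma_1(\mathfrak f^2)$. Since $U/U_{\mathfrak f}$ acts freely on $(\fo/\mathfrak f)^\times$, the sum of its translates under $U/U_{\mathfrak f}$ again satisfies \eqref{eq:cong}. This sum is $U$-invariant, so it is one component of an ad\`elic form of type $(k,-k)$ and level $K_1(\mathfrak f^2)$. Take the other components to be zero. Decomposing into automorphic representations, and summing over representatives $\mathfrak a$ of the narrow class group, gives the proposition.
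\end{proof}

We can now prove \eqref{eq:claim}. Let $A$ and $\phi$ be as in Proposition \ref{prop:lower}. Apply that proposition to products of distinct primes and use Chebotarev's theorem. For all $\gamma_1,\dots,\gamma_t\in G_{F,S'}$ we get
\[ \phi\Bigl(\prod_i\tr\rho^{\mathrm{univ}}(\gamma_i)\Bigr)\equiv\sum_\sigma c_\sigma\prod_i\tr\rho_\sigma(\gamma_i)\pmod{p^M}. \]
This congruence extends to the closed $\cO$-subalgebra $\mathcal B$ of $\Ru\times\prod_\sigma\overline\ZZ_p$ generated by the traces. Since $\Ru$ is topologically generated by traces, any $\kappa\in\mathfrak K$ lifts to the local factor of $\mathcal B$ belonging to $\overline\rho$. The $\sigma$-component of this lift is $\kappa(\sigma)=0$ if $\rho_\sigma$ lifts $\overline\rho$, and it is $0$ otherwise. So $\phi(\kappa)=0$. As $A$ and $\phi$ were arbitrary, $\kappa$ maps to zero in $R$. This completes the proof of Theorem \ref{thm:density}. \qed

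\end{document}
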